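# Short Proofs of the Bounds for Index Assignment under Channel Failure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger-Wolf and Reingold gave lower and upper bounds on the least possible spread of an arrangement of $0,\dots,n^k-1$ in a $k$-dimensional cube. We prove both bounds, and the exact value for two channels, by short counting arguments. The lower bound follows from a walk of $k$ steps, and the upper bound from an arrangement of a square. A separate argument finds the exact spread of their algorithm HERRINGBONE. It has the value they state when $n$ is odd or $k=2$, and is strictly larger otherwise. Their upper bound on the optimum holds in all cases.

## 1 Introduction

Suppose that one of $n^k$ integers is encoded as a $k$-tuple over an alphabet of size $n$, and that each component travels over its own channel. If one channel fails, the receiver is left with $n$ candidates. We want these candidates to be numerically close, whatever was sent and whichever channel failed.

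### 1.1 Background

The question comes from multiple description scalar quantization [11]. Berger-Wolf and Reingold [3] recast it as the bandwidth problem for a product of $k$ cliques of order $n$. Harper [7] had solved the case $n=2$, and Hendrich and Stiebitz [9] the case $k=2$; see also Jiang, Mubayi, Shastri and West [10].

The lower bound in [3] rests on an extremal property of the herringbone arrangement. The upper bound merges two such arrangements and takes several pages of computation. Harper [8] later obtained asymptotically sharp bounds, and the three-dimensional case was studied further in [1]. Berger-Wolf and Harris [2] treat unequal cliques, using a sorting lemma, an exchange argument and the bandwidth of the hypercube.

We use none of these tools. The ingredients of Section 2.1 are known, and we prove each of them:

- The diameter bound is due to Chvátal [5].
- The lower bound for $k=2$ is the count in [10, Theorem 14].
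- For even $n$ our square arrangement is the one in [2], which also treats odd $n$.
- The step from the square to the cube is the standard numbering of a product graph (see [4]).

Our observation is that these facts already imply the bounds of [3] for all $n$ and $k$. In Section 2.2 we compare consecutive lines, an idea found in [3] and [10] and carried out with injections for another family of graphs in [6]. We have not seen the resulting exact formula elsewhere.

### 1.2 Problem Statement

Let $n,k\ge2$, and let $B(n,k)$ be the least spread of an arrangement, as defined in Section 1.3. Throughout,
$$h=\lfloor n/2\rfloor,\qquad g=h(h+1),\qquad r=\lfloor (k-1)/2\rfloor .$$
The bounds in Theorems 1 and 2 of [3] are
$$LB=n^k-1-\left\lfloor\Big(\frac{kn^{k-1}+2}{2k}\Big)^{\frac{k}{k-1}}\right\rfloor-\left\lfloor\Big(\frac{kn^{k-1}}{2k}\Big)^{\frac{k}{k-1}}\right\rfloor$$
and, after multiplying out,
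$$UB=\begin{cases}
n^k+n-1-n(h+1)^{k-1}, & n \text{ odd},\\
n^k+n-2-(n+1)g^r+2h^r, & n\text{ even},\ k\text{ odd},\\
n^k+n-2-2g^{r+1}+h^r(h+1), & n\text{ even},\ k\text{ even}.
\end{cases}$$
The main result of [3] is
$$LB\le B(n,k)\le UB,\qquad\text{with } B(n,k)=UB\text{ when }k=2. \tag{1}$$
Theorem 2 of [3] also asserts that one particular algorithm, HERRINGBONE, has spread $UB$. We prove (1) in Section 2.1 and settle this further assertion in Section 2.2. All statements of [3] are taken from its arXiv version.

### 1.3 Notation and Terminology

- *Cell*: a point $x=(x_1,\dots,x_k)$ of $\{0,\dots,n-1\}^k$. Its *level* is $x_1+\dots+x_k$. We write $x\le y$ for the coordinatewise order.
- *Arrangement*: a bijection from the cells to $\{0,\dots,n^k-1\}$.
- *Line*: the $n$ cells obtained by fixing all coordinates but one.
- *Spread of a line*: its largest number minus its smallest.
- *Spread of an arrangement*: the largest spread of its lines.

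## 2 Results

The proof of (1) has two steps.

1. The smallest and largest numbers are at most $k$ lines apart, which already forces a spread of at least $LB$.
2. An optimal arrangement of the square, with each cell expanded into $n^{k-2}$ consecutive numbers, already has spread at most $UB$.

### 2.1 The Completely Filled Cube

**Theorem 1.** *We have $B(n,k)\ge (n^k-1)/k$, and consequently $B(n,k)\ge LB$. Moreover, $B(n,2)\ge\binom{n+1}{2}-1$.*

*Proof.* Walk from the cell holding $0$ to the cell holding $n^k-1$, correcting one coordinate at a time. There are at most $k$ steps, each within a line, so some line has spread at least $(n^k-1)/k$.

Put $\alpha=k/(k-1)$ and $w=n^{k-1}/2\ge1$, so that
$$LB=n^k-1-\lfloor (w+1/k)^\alpha\rfloor-\lfloor w^\alpha\rfloor.$$
Bernoulli's inequality gives $\alpha^{k-1}\ge2$, so $2w^\alpha=n^k2^{-1/(k-1)}\ge n^k-n^k/k$. Also $(w+1/k)^\alpha\ge w^\alpha+1/k$, because $t^\alpha$ has derivative at least $1$ for $t\ge1$. Hence
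$$LB<n^k+1-2w^\alpha-\frac1k\le\frac{n^k-1}{k}+1\le B(n,k)+1 .$$
Since $LB$ and $B(n,k)$ are integers, $LB\le B(n,k)$.

Now let $k=2$. Any $t$ lines cross in at most $\lfloor t^2/4\rfloor$ cells. So the $\lfloor n^2/4\rfloor+1$ smallest numbers meet at least $n+1$ lines, and the $\lfloor (n-1)^2/4\rfloor+1$ largest meet at least $n$. There are only $2n$ lines, so one of them meets both sets. Its spread is at least
$$n^2-1-\lfloor n^2/4\rfloor-\lfloor (n-1)^2/4\rfloor=\tbinom{n+1}{2}-1.\qquad\blacksquare$$

**The algorithm.** In an $n\times n$ square, call the first $h$ cells of a row its *left half-row* and the last $h$ its *right half-row*.

**Algorithm HALVES:**

1. List the left half-rows from top to bottom, then the right half-rows from top to bottom.
2. If $n$ is odd, cut the middle column into two *pieces*, its top $h$ cells and its other $h+1$ cells. Insert the first piece just after the $h$-th left half-row, and the second just after the $h$-th right half-row.
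3. Let $A_2$ number the square from $0$ in the listed order, and set
$$A(x)=n^{k-2}A_2(x_1,x_2)+\sum_{i=3}^k x_in^{i-3}.$$

For $n=4$ and $n=5$ the square $A_2$ is
$$\begin{matrix}0&1&8&9\\2&3&10&11\\4&5&12&13\\6&7&14&15\end{matrix}
\qquad\qquad
\begin{matrix}0&1&4&12&13\\2&3&5&14&15\\6&7&16&19&20\\8&9&17&21&22\\10&11&18&23&24\end{matrix}$$

**Theorem 2.** *HALVES has spread at most $n^{k-2}\big(\binom{n+1}{2}-1\big)$. This number is at most $UB$, and equals $UB$ when $k=2$.*

*Proof.* In the list, each row and each non-middle column lies within a stretch of at most $n+1$ half-rows and at most one piece. Such a stretch has at most $h(n+1)$ cells for even $n$, and at most $h(n+1)+h+1$ for odd $n$. The middle column spans the two pieces and the $n$ half-rows between them, which is $n+hn$ cells. Each of these counts equals $\binom{n+1}2$, so $A_2$ has spread at most $\binom{n+1}2-1$.

Step 3 multiplies this bound by $n^{k-2}$ in the first two directions. Lines in the other directions have spread less than $n^{k-2}$. This proves the first statement.

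Put $e=\binom n2+1$. It remains to check that $n^k-UB\le e\,n^{k-2}$. For $k=2$, substitution gives equality. For $k\ge3$ and odd $n$ we have $(h+1)^2\le e$, so
$$n^k-UB< n(h+1)^{k-1}\le e\,n^{k-2}.$$
For even $n$ we have $g\le e$ and $2g\le n^2$, and there are three cases:

- If $k=3$, then $en-(n^3-UB)=(h-1)(2h^2-3h+2)\ge0$.
- If $k=2r+2\ge4$, then $n^k-UB\le 2g^{r+1}\le g(2g)^r\le e\,n^{k-2}$.
- If $k=2r+1\ge5$, then $n^k-UB\le 2ng^r\le ng(2g)^{r-1}\le e\,n^{k-2}$. $\blacksquare$

Theorems 1 and 2 complete the proof of (1).

### 2.2 The Completely Filled Cube: Exact Spread of HERRINGBONE

**The algorithm.** Give a cell $x$ the $k$ *marks* $kx_i+i-1$ for $1\le i\le k$. A cell is then a subset of $\{0,\dots,kn-1\}$ with one element in each residue class modulo $k$. For distinct cells $x$ and $y$, consider the marks that belong to exactly one of them. Write

- $x\prec y$ if the largest such mark belongs to $y$;
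- $x\prec' y$ if the smallest such mark belongs to $x$.

Both are total orders extending $\le$.

The order $\prec$ is the herringbone order of [3]. Indeed, let $x_p$ be the last maximal coordinate of $x$. Exactly $(x_p+1)^{p-1}x_p^{\,k-p+1}$ cells have a smaller largest mark than $x$. Cells with the same largest mark are compared on their other coordinates. This is the recursion for $HB_k$ given there.

The reflection $s\mapsto kn-1-s$ of the marks is the map
$$\sigma(x)=(n-1-x_k,\dots,n-1-x_1),$$
and $x\prec'y$ if and only if $\sigma y\prec\sigma x$. So $\prec'$ is the order of the coordinate-reversed arrangement $HB_{\max}=n^k-1-HB_k\circ\sigma$ that [3] uses for the maxima.

Let $N=k(n-1)$ and $\tau=\lfloor N/2\rfloor$. Let $L$ be the set of cells of level at most $\tau$, and let $U$ be its complement.

**Algorithm HERRINGBONE [3]:**

1. Give the cells of $L$ the numbers $0,\dots,|L|-1$ in the order $\prec$.
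2. Give the cells of $U$ the remaining numbers in the order $\prec'$.

The resulting arrangement increases along every line.

For $0\le j\le N$, let $c_j$ be the cell with marks $j,\dots,j+k-1$. It has level $j$. Define two boxes,
$$P_j=\{x:x\le c_j\},\qquad Q_j=\{x:x\ge c_j\}=\sigma P_{N-j},$$
with $P_{-1}=Q_{N+1}=\emptyset$. Thus $P_j$ consists of the cells with all marks at most $j+k-1$, and $Q_j$ of those with all marks at least $j$. Put
$$G_j=|L\cap P_j|+|U\cap Q_{j+1}|\qquad(-1\le j\le N).$$
In particular, $G_{-1}=|U|$, $G_N=|L|$ and $G_\tau=|P_\tau|+|Q_{\tau+1}|$.

**Lemma 1.** *For all $j$, we have $G_j\ge G_\tau-\min(|j-\tau|,\,n)$.*

*Proof.* Let $F_j=P_j\setminus P_{j-1}$, the set of cells whose largest mark is $j+k-1$. Then
$$G_j-G_{j-1}=|L\cap F_j|-|U\cap\sigma F_{N-j}|. \tag{2}$$
In $F_j$ one coordinate is fixed at $\lceil j/k\rceil$. The others range independently from $0$ to $\lfloor (j+t)/k\rfloor$, for $t=0,\dots,k-2$.

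Let $i\le j$ with $i+j=N$. Copying the $t$-th free coordinate of $F_i$ to the $t$-th free coordinate of $F_j$ gives an injection $F_i\to F_j$. It raises the level by
$$\lceil j/k\rceil-\lceil i/k\rceil\le\min\big(\lceil (j-i)/2\rceil,\ n-1\big).$$
Every cell of $F_i$ other than $c_i$ has level at most $i-1$, so its image has level at most $\lceil N/2\rceil-1<N/2$. The image of $c_i$ also has level below $N/2$, except possibly when $N/2-n+1\le i\le N/2$. Put $\varepsilon_i=1$ for these at most $n$ values of $i$, and $\varepsilon_i=0$ otherwise.

Thus $F_j$ contains at least $|F_i|-\varepsilon_i$ cells of level below $N/2$. These cells lie in $L$, and their reflections lie in $U$. By (2),
$$G_j-G_{j-1}\ge-\varepsilon_i\qquad\text{and}\qquad G_{i-1}-G_i\ge-\varepsilon_i .$$
Sum the first inequality upward from $\tau$, or the second downward from $\tau$. $\blacksquare$

**Theorem 3.** *The spread of HERRINGBONE is exactly $n^k+n-1-G_\tau$, where*
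$$G_\tau=\begin{cases}n(h+1)^{k-1},& n\text{ odd},\\ n\,g^r,& n\text{ even},\ k\text{ odd},\\ (n+1)h\,g^r,& n\text{ even},\ k\text{ even}.\end{cases}$$
*It equals $UB$ if $n$ is odd or $k=2$, and exceeds $UB$ otherwise.*

*Proof.* A line contained in $L$ has spread at most $n^k-1-G_{-1}$, and a line contained in $U$ has spread at most $n^k-1-G_N$. By Lemma 1, neither exceeds the stated value.

Now let $\ell$ be a line with first cell $u\in L$ and last cell $v\in U$. Put
$$D=\ell\cup\{y:y\prec u\},\qquad E=\ell\cup\{y:v\prec' y\},\qquad W=|L\cap D|+|U\cap E|.$$
Then $W$ counts the $n$ cells of $\ell$, the cells numbered below $u$, and those numbered above $v$. So $\ell$ has spread $n^k+n-1-W$. We show that $W\ge G_\tau$, with equality for some line.

Let $Z$ be the set of $k-1$ marks shared by all cells of $\ell$, and let $a=\min Z$ and $b=\max Z$. We use two facts.

- (i) A cell is in $D$ if all its marks are below $b$, or if all its marks outside $Z$ are below $a$.
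- (ii) A cell is in $E$ if all its marks are above $a$, or if all its marks outside $Z$ are above $b$.

For (i), such a cell either lies on $\ell$, or lacks a mark of $Z$ that exceeds all its marks outside $Z$. In the latter case it precedes $u$. Fact (ii) is the mirror image.

Since $b-a\ge k-2$, there are three types of lines.

**(a) $b-a\ge k$.** Here $P_a\subseteq D$ and $Q_{a+1}\subseteq E$, and neither box meets $\ell$. So $W\ge G_a+n\ge G_\tau$.

**(b) $b-a=k-2$.** Write $Z=\{j+1,\dots,j+k-1\}$. Then $P_j\subseteq D$ and $Q_{j+1}\subseteq E$. The cells of $\ell$ of level at most $j$ lie in $P_j$, and the others lie in $Q_{j+1}$. So $G_j$ misses exactly those cells of $\ell$ whose levels lie in $(j,\tau]$ or $(\tau,j]$. The levels on $\ell$ are consecutive, and include $\tau$, $\tau+1$ and at least one of $j$, $j+1$. Hence there are $|j-\tau|$ such cells, and
$$W\ge G_j+|j-\tau|\ge G_\tau.$$
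Equality holds for $j=\tau$, that is, for the line through $c_\tau$ and $c_{\tau+1}$. For that line, a cell $y\prec u$ has no mark above $b$, and a cell with $v\prec' y$ has none below $a$. So $D=P_\tau\cup\ell$ and $E=Q_{\tau+1}\cup\ell$.

**(c) $b-a=k-1$.** Write $Z=\{j,\dots,j+k-1\}\setminus\{q\}$ with $j<q<j+k-1$, so that $\ell$ passes through $c_j$. Then $P_{j-1}\subseteq D$ and $Q_{j+1}\subseteq E$.

By (i), every cell of $L\cap F_j$ outside $D$ has the mark $q$. Set the coordinate carrying $q$ to $0$. The new cell is still in $L\cap F_j$, and it is in $D$ because it is $\le u$. This map is injective, so $D$ contains at least half of $L\cap F_j$. In the same way, setting that coordinate to $n-1$ shows that $E$ contains at least half of $U\cap(Q_j\setminus Q_{j+1})$. The cells found so far number at least $(G_{j-1}+G_j)/2$.

In addition, $W$ counts the cells of $\ell$ in $L\setminus P_j$ or $U\setminus Q_j$. These have levels in $(j,\tau]$ or $(\tau,j)$, and there are $(|j-1-\tau|+|j-\tau|-1)/2$ of them. By Lemma 1,
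$$W\ge\tfrac12\big(G_{j-1}+|j-1-\tau|\big)+\tfrac12\big(G_j+|j-\tau|\big)-\tfrac12\ge G_\tau-\tfrac12 .$$
Since $W$ and $G_\tau$ are integers, $W\ge G_\tau$.

It remains to evaluate $G_\tau=|P_\tau|+|P_{N-\tau-1}|$. For $j=ks+t$ with $0\le t<k$ we have $|P_j|=(s+2)^t(s+1)^{k-t}$. Therefore:

- For odd $n$, $\tau=kh$ and $G_\tau=(h+1)^k+h(h+1)^{k-1}$.
- For even $n$ and odd $k$, $\tau=N-\tau-1=k(h-1)+r$ and $G_\tau=2hg^r$.
- For even $n$ and even $k$, $\tau=N-\tau=k(h-1)+r+1$ and $G_\tau=g^{r+1}+h^2g^r$.

These are the stated values. In the three cases, the spread minus $UB$ is
$$0,\qquad 1+g^r-2h^r,\qquad 1+hg^r-h^r(h+1).$$
The last expression vanishes for $k=2$. For $k\ge3$ we have $r\ge1$, and the last two expressions are positive. $\blacksquare$

The smallest exception is $n=2$, $k=3$, where $UB=4$. HERRINGBONE numbers the cells in the order
$$000,\ 100,\ 010,\ 001,\ 011,\ 101,\ 110,\ 111,$$
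so the line $\{100,110\}$ has spread $5$. HALVES has spread $4$ on the same cube. For even $n$ and $k\ge 3$, the computation in [3] is made on a central line that is not the worst one.

## 3 Conclusions

The bounds of Berger-Wolf and Reingold for the completely filled cube follow from the two elementary estimates
$$\frac{n^k-1}{k}\le B(n,k)\le n^{k-2}\left(\binom{n+1}{2}-1\right),$$
and the upper estimate is exact for two channels. Their formula for the spread of HERRINGBONE is correct precisely when $n$ is odd or $k=2$. In the other cases Theorem 3 gives the true spread, and HALVES supplies an arrangement within the stated bound.
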